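\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tc}{\overline{\mathcal{T}}}

\title{A short proof of the state complexity formula\\
for multiplying and translating the Thue-Morse set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Thue-Morse set $\T$ consists of the non-negative integers with an even
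binary digit sum. Charlier, Cisternino and Massuir proved that if $m=k2^z$ with
$k$ odd and $0\le r<m$, then the minimal automaton of $m\T+r$ in base $2^p$ has
$2k+\lceil z/p\rceil$ states. We give a short self-contained proof, which needs
no intermediate automaton and no minimization. The right quotients of $m\T+r$
are computed one bit at a time. They are nodes of a forest of binary trees, and
the states are read off this forest. The argument also gives the transitions of
the minimal automaton, the state complexity when the least significant digit is
read first, and the analogous formula for sets defined by counting a nonzero
digit modulo an integer.
\end{abstract}

\section{Introduction}

A set of non-negative integers is \emph{$b$-recognizable} when a finite
automaton can test membership in it from base-$b$ expansions. By Cobham's theorem
\cite{Cobham}, only the ultimately periodic sets have this property in every
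base. In a fixed base, the $b$-recognizable sets are closed under multiplication
by a constant and under translation; see \cite{AS,BHMV} for the general theory.
One may then ask how these operations affect the \emph{state complexity} of a
set, which is the size of its minimal automaton.

Exact answers are known for a few families. Alexeev \cite{Alexeev} found the
state complexity of $m\N$ in every integer base. In base $2^p$, for $m=k2^z$
with $k$ odd, his formula reduces to $k+\lceil z/p\rceil$. Charlier, Rampersad,
Rigo and Waxweiler \cite{CRRW} studied $m\N$ in linear numeration systems. More
recently, Moradi, Rampersad and Shallit \cite{MRS} considered the opposite
operation, which extracts a subsequence $(h(mn+r))_{n\ge0}$ from an automatic
sequence $h$.

For the Thue-Morse set $\T$, Charlier, Cisternino and Massuir showed that
$m\T+r$ has state complexity $2k+\lceil z/p\rceil$ in base $2^p$, first for $r=0$
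\cite{CCM19} and then for all $r<m$ \cite{CCM21}.\footnote{Our comments on the
contents of \cite{CCM21} refer to its arXiv version of October 2019.} They obtain
an automaton with $2m$ states by projecting a product of two automata over pairs
of digits. They then define two families of classes of states, find which classes
are empty, prove that each class can be merged, and separate the classes by
explicit words. This takes about thirty intermediate statements. We know of no
other proof.

The purpose of this note is to derive their theorem, for all $m$, $r$ and $p$,
directly from the identity $\T=2\T\cup(2\Tc+1)$ and its counterpart for the
complement $\Tc$. We work from the right end of the expansions, where removing a
bit acts in a very simple way on the sets $d\T+i$ and $d\Tc+i$. The value of $r$
then plays no role in the count.

Two ingredients come from earlier work. Recovering left quotients from right
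quotients is the duality behind Brzozowski's double reversal algorithm
\cite{Brzozowski} and the atoms of Brzozowski and Tamm \cite{BT}. Sorting
integers by the shortest word that completes them to an element of the set is the
idea of Alexeev's ``packages'' \cite{Alexeev}, and it also underlies the classes
$C_\alpha$ of \cite{CCM21}. What we add is the bit-by-bit computation of all
the right quotients and the observation that they lie in a forest, which replaces
the case analysis.

Section~\ref{sec:basics} fixes the notation, and Section~\ref{sec:method} states
the theorem and outlines the argument. The right quotients are computed in
Section~\ref{sec:right}. Section~\ref{sec:minimal} completes the proof and
describes the minimal automaton. The next two sections take up the two questions
that close \cite{CCM21}: the other reading direction in
Section~\ref{sec:lsd}, and sets other than $\T$ in Section~\ref{sec:other}.
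Section~\ref{sec:conclusion} lists some remaining problems.

\section{Basics}
\label{sec:basics}

Let $\N=\{0,1,2,\ldots\}$, let $b\ge2$ and let $A_b=\{0,\ldots,b-1\}$. A word
$w=c_{j-1}\cdots c_0$ over $A_b$ has length $|w|=j$ and value
$\val_b(w)=\sum_s c_sb^s$. The map $\val_b\colon A_b^*\to\N$ is onto. We write
$\rep_b(n)$ for the word of value $n$ with no leading zero, so that $\rep_b(0)$ is
the empty word $\varepsilon$. The number of occurrences of a digit $c$ in $w$ is
$|w|_c$.

Let $X\subseteq\N$ and $L=\val_b^{-1}(X)$. The \emph{state complexity of $X$ in
base $b$} is the number of states of the minimal complete deterministic automaton
of $L$. Thus leading zeros are allowed and the most significant digit is read
first, as in \cite{CCM21}. The only outside result that we use is the
Myhill-Nerode description of this automaton (see \cite{Sakarovitch}). Its states
are the \emph{left quotients} $u^{-1}L=\{w\colon uw\in L\}$, the initial state is
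$\varepsilon^{-1}L$, the state $u^{-1}L$ is final when $u\in L$, and a digit $a$
leads from $u^{-1}L$ to $(ua)^{-1}L$.

The \emph{right quotient} of $X$ by a word $w\in A_b^*$ is the set of integers
\[
	R_w=\{n\in\N\colon b^{|w|}n+\val_b(w)\in X\}.
\]
Since $w\in u^{-1}L$ means that $\val_b(u)\in R_w$, we have
\begin{equation}
\label{eq:duality}
	u^{-1}L=v^{-1}L \iff
	\val_b(u)\text{ and }\val_b(v)\text{ lie in the same right quotients of }X.
\end{equation}

\section{Method}
\label{sec:method}

The Thue-Morse set is $\T=\{n\in\N\colon |\rep_2(n)|_1\text{ is even}\}$. For
$S\subseteq\N$, we write $\overline S=\N\setminus S$. Here is the statement to be
proved.

\begin{theorem}[Charlier, Cisternino and Massuir \cite{CCM21}]
\label{thm:main}
Let $p\ge1$, let $m=k2^z$ with $k\ge1$ odd and $z\ge0$, and let $0\le r<m$. In
base $2^p$, the set $m\T+r$ has state complexity
\[
	2k+\left\lceil\frac zp\right\rceil .
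\]
\end{theorem}

The proof has two steps. We first show that $m\T+r$ has exactly
$2k+\lceil z/p\rceil$ nonempty right quotients. We then show that sending an
integer to the smallest right quotient containing it induces a bijection between
left quotients and nonempty right quotients.

Until the end of Section~\ref{sec:lsd}, the integers $p,m,k,z,r$ are as in the
theorem, and we put $b=2^p$, $X=m\T+r$ and $L=\val_b^{-1}(X)$.

\section{Computation of the right quotients}
\label{sec:right}

\subsection{Cells}

\begin{definition}
For $d\ge1$, a \emph{$d$-cell} is a set $dS+i$ with $S\in\{\T,\Tc\}$ and
$0\le i<d$.
\end{definition}

By Euclidean division, the $d$-cells form a partition of $\N$ into $2d$ nonempty
sets. The set $X$ is an $m$-cell.

Appending a $0$ to a binary expansion keeps the parity of the digit sum, and
appending a $1$ changes it. Hence $S=2S\sqcup(2\overline S+1)$ for
$S\in\{\T,\Tc\}$, and so \emph{every $d$-cell is the disjoint union of two
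$2d$-cells}:
\begin{equation}
\label{eq:split}
	dS+i=(2dS+i)\sqcup(2d\overline S+d+i).
\end{equation}

For $Y\subseteq\N$ and a bit $a\in\{0,1\}$, let $H_a(Y)=\{n\in\N\colon 2n+a\in Y\}$.

\begin{lemma}
\label{lem:half}
Let $C=dS+i$ be a $d$-cell and let $a\in\{0,1\}$.
\begin{enumerate}
\item If $d$ is even, then $H_a(C)$ is the $\frac d2$-cell
$\frac d2S+\lfloor\frac i2\rfloor$ when $a\equiv i\pmod 2$, and is empty otherwise.
\item If $d$ is odd, then $H_a(C)$ is a $d$-cell.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d$ is even, then $C=2\big(\frac d2S+\lfloor\frac i2\rfloor\big)+(i\bmod 2)$,
which gives the first item. If $d$ is odd, then $i$ and $d+i$ have opposite
parities. By the first item, $H_a$ therefore sends one of the two $2d$-cells in
\eqref{eq:split} to a $d$-cell and the other to the empty set.
\end{proof}

\subsection{The right quotients of $m\T+r$}

\begin{proposition}
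\label{prop:right}
The nonempty right quotients of $X$ are the $2k$ sets that are $k$-cells and, for
each $j\ge0$ with $pj<z$, the $k2^{z-pj}$-cell
$k2^{z-pj}\,\T+\lfloor r/b^j\rfloor$.
\end{proposition}

\begin{proof}
A word $w\in A_b^*$ of length $j$ amounts to $pj$ bits $a_0,\ldots,a_{pj-1}$, with
$\val_b(w)=\sum_s a_s2^s$. We get $R_w$ from the $k2^z$-cell $X$ by applying
$H_{a_0},\ldots,H_{a_{pj-1}}$ in this order. By Lemma~\ref{lem:half}, in each of
the first $z$ steps one choice of the bit halves the modulus of the cell and the
other gives the empty set. All later steps send $k$-cells to $k$-cells. So if
$pj<z$, exactly one word of length $j$ has a nonempty right quotient, and this
quotient is $k2^{z-pj}\,\T+\lfloor r/b^j\rfloor$. If $pj\ge z$, then $R_w$ is empty
or is a $k$-cell.

It remains to see that every $k$-cell $C$ occurs. For each $\ell\in\N$, one of
$2\ell$ and $2\ell+1$ is in $\T$, so $X$ meets $[2m\ell,2m(\ell+1))$. Hence any
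$4m$ consecutive elements of $\N$ include one of $X$. Take $n\in C$, and take $j$
with $pj\ge z$ and $b^j\ge4m$. Then $X$ meets $[b^jn,b^j(n+1))$, that is,
$n\in R_w$ for some word $w$ of length $j$. This $R_w$ is a $k$-cell that meets
$C$, so it equals $C$.
\end{proof}

\section{The minimal automaton of $m\T+r$}
\label{sec:minimal}

\subsection{Counting the states}
\label{sec:count}

For $0\le s\le z$, let \emph{level $s$} consist of the $k2^s$-cells. Each level is
a partition of $\N$. By \eqref{eq:split}, each cell of a level $s<z$ splits into
two cells of level $s+1$, its \emph{children}. The levels thus form a forest of
$2k$ complete binary trees. The cells containing a given integer form a branch
from a root to a leaf, and they decrease strictly along this branch. In
particular, no set occurs on two levels.

Call a cell \emph{marked} if it is a right quotient of $X$. By
Proposition~\ref{prop:right}, all the roots are marked, every other level has at
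most one marked cell, and there are $2k+\lceil z/p\rceil$ marked cells in total.
Since the roots are marked, we may define
\[
	\mu(n)=\text{the smallest marked cell containing }n \qquad (n\in\N).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The right quotients containing $n$ are nested and $\mu(n)$ is the smallest of
them, so
\begin{equation}
\label{eq:mu}
	n\in R_w\iff\mu(n)\subseteq R_w .
\end{equation}
Two integers therefore lie in the same right quotients if and only if they have
the same image under $\mu$. By \eqref{eq:duality}, the state complexity of $X$ is
the number of values taken by $\mu$.

Now let $C$ be any marked cell. Walk down from $C$ to a leaf, choosing an unmarked
child at each step. This is possible because two children are on the same level,
so they are not both marked. Any integer $n$ in the leaf reached satisfies
$\mu(n)=C$. Hence the values of $\mu$ are all the $2k+\lceil z/p\rceil$ marked
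cells.
\end{proof}

\begin{example}
For $24\T+23$ in base $4$, we have $k=3$, $z=3$ and $p=2$. The eight marked cells
are the six roots, $6\T+5$ and $24\T+23$. Figure~\ref{fig:tree} shows the only
tree in which a cell other than the root is marked.
\end{example}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[level distance=11mm,
	level 1/.style={sibling distance=72mm},
	level 2/.style={sibling distance=36mm},
	level 3/.style={sibling distance=18mm},
	every node/.style={font=\footnotesize,inner sep=3pt},
	mk/.style={draw,rounded corners,fill=black!15}]
\node[mk] {$3\Tc+2$}
	child {node {$6\Tc+2$}
		child {node {$12\Tc+2$}
			child {node {$24\Tc+2$}} child {node {$24\T+14$}}}
		child {node {$12\T+8$}
			child {node {$24\T+8$}} child {node {$24\Tc+20$}}}}
	child {node[mk] {$6\T+5$}
		child {node {$12\T+5$}
			child {node {$24\T+5$}} child {node {$24\Tc+17$}}}
		child {node {$12\Tc+11$}
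			child {node {$24\Tc+11$}} child {node[mk] {$24\T+23$}}}};
\end{tikzpicture}
\caption{One of the six trees for $24\T+23$ in base $4$. Marked cells are shaded.}
\label{fig:tree}
\end{figure}

\subsection{The transitions}

The theorem of \cite{CCM21} comes with a construction of the minimal automaton.
Our proof provides one as well.

\begin{corollary}
\label{cor:automaton}
The states of the minimal automaton of $L$ can be identified with the cells listed
in Proposition~\ref{prop:right}. The initial state is $\mu(0)$, the only final
state is $X$, and a digit $a$ leads from $C$ to the smallest marked cell
containing $bC+a$.
\end{corollary}

\begin{proof}
Identify $u^{-1}L$ with $\mu(\val_b(u))$, as the proof above allows. The initial
state is then $\mu(0)$. Since $X=R_\varepsilon$ is a marked leaf, $n\in X$ if and
only if $\mu(n)=X$, so $X$ is the only final state. A digit $a$ leads from
$C=\mu(n)$ to $\mu(bn+a)$. By \eqref{eq:mu}, for every word $w$,
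\[
	bn+a\in R_w\iff n\in R_{aw}\iff C\subseteq R_{aw}\iff bC+a\subseteq R_w.
\]
So $\mu(bn+a)$ is the smallest marked cell containing $bC+a$.
\end{proof}

\begin{example}
Take $X=6\T+2$ in base $4$, the running example of \cite{CCM21}. The seven states
are $X$ and the roots $T_i=3\T+i$ and $B_i=3\Tc+i$ for $i=0,1,2$. The initial state
is $T_0$, and the transitions are as follows.
\[
\begin{array}{c|ccccccc}
 a & T_0 & T_1 & T_2 & B_0 & B_1 & B_2 & X   \\ \hline
 0 & T_0 & B_1 & B_2 & B_0 & T_1 & X   & B_2 \\
 1 & T_1 & B_2 & T_0 & B_1 & T_2 & B_0 & T_0 \\
 2 & X   & B_0 & T_1 & B_2 & T_0 & B_1 & T_1 \\
 3 & B_0 & B_1 & T_2 & T_0 & T_1 & B_2 & T_2
\end{array}
\]
This is the automaton obtained in \cite{CCM21}. In general, the $2m$ states from
which the minimization of \cite{CCM21} starts correspond to the leaves of our
forest, and two of them are merged when they have the same nearest marked cell at
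or above them.
\end{example}

\section{Reading the least significant digit first}
\label{sec:lsd}

Let $\widetilde w$ be the reversal of a word $w$, and let
$\widetilde L=\{\widetilde w\colon w\in L\}$. The two reading directions turn out
to differ by at most a sink state.

\begin{corollary}
The minimal complete automaton of $\widetilde L$ has $2k$ states if $m$ is odd,
and $2k+\lceil z/p\rceil+1$ states if $m$ is even.
\end{corollary}

\begin{proof}
The left quotient of $\widetilde L$ by $\widetilde w$ is
$\{\widetilde u\colon\val_b(u)\in R_w\}$. As $\val_b$ is onto, the left quotients
of $\widetilde L$ are in bijection with the right quotients of $X$. Exactly
$2k+\lceil z/p\rceil$ of these are nonempty. By Lemma~\ref{lem:half}, the empty set
is a right quotient if and only if $m$ is even.
\end{proof}

\section{Replacing $\T$ by other sets}
\label{sec:other}

Fix a base $q\ge2$, a digit $c\in\{1,\ldots,q-1\}$ and an integer $M\ge1$. For $e$
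modulo $M$, let
\[
	S_e=\{n\in\N\colon|\rep_q(n)|_c\equiv e\pmod M\}.
\]

\begin{theorem}
\label{thm:general}
Let $p\ge1$, let $m=kq^z$ with $k\ge1$, $\gcd(k,q)=1$ and $z\ge0$, and let
$0\le r<m$. In base $q^p$, the set $mS_e+r$ has state complexity
$Mk+\lceil z/p\rceil$.
\end{theorem}

\begin{proof}
Put $b=q^p$ and $X=mS_e+r$. The $d$-cells are now the $Md$ sets $dS_f+i$, with $f$
taken modulo $M$ and $0\le i<d$. We check the three facts about cells that were
used above.

First, let $\delta_a$ be $1$ if $a=c$ and $0$ otherwise. Since $c\ne0$, we have
$|\rep_q(qn+a)|_c=|\rep_q(n)|_c+\delta_a$ for all $n\in\N$ and $a\in A_q$. So
\eqref{eq:split} becomes
\[
	dS_f+i=\bigsqcup_{a=0}^{q-1}\big(qdS_{f-\delta_a}+da+i\big).
\]

Second, put $H_a(Y)=\{n\in\N\colon qn+a\in Y\}$ for $a\in A_q$. If $q$ divides $d$,
then $H_a(dS_f+i)$ is $\frac dqS_f+\lfloor\frac iq\rfloor$ when $a\equiv i\pmod q$,
and is empty otherwise. If $\gcd(d,q)=1$, the remainders $da+i$ in the union above
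represent each class modulo $q$ once, so every $H_a$ sends $d$-cells to $d$-cells.
This is the analogue of Lemma~\ref{lem:half}.

Third, $S_e$ meets every interval $[q^M\ell,q^M(\ell+1))$, because the last $M$
digits can contain any number of occurrences of $c$ from $0$ to $M$. Hence any
$2q^Mm$ consecutive elements of $\N$ include one of $X$.

The proof of Proposition~\ref{prop:right} now shows that the nonempty right
quotients of $X$ are all the $k$-cells, together with one $kq^{z-pj}$-cell for each
$j\ge0$ with $pj<z$. The $kq^s$-cells with $0\le s\le z$ form a forest of $Mk$
complete $q$-ary trees. All roots are marked and every other level has at most one
marked cell. Since $q\ge2$, the proof in Section~\ref{sec:count} applies unchanged.
\end{proof}

For $q=2$, $c=1$, $M=2$ and $e=1$, this recovers the result of \cite{CCM21} that
$m\Tc+r$ and $m\T+r$ have the same state complexity. For $M=1$ and $r=0$, it is a
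special case of Alexeev's formula \cite{Alexeev}.

\begin{remark}
\label{rem:conjecture}
The formula $Mk+\lceil z/p\rceil$ is conjectured in \cite{CCM21} for $q$ prime. As
worded there, the conjecture allows any digit $c$ and counts its occurrences in
base $q^p$. Theorem~\ref{thm:general} proves it with $c\ne0$ and with occurrences
counted in base $q$, as they are for $\T$. Both changes are needed.

If $X=\{n\colon|\rep_2(n)|_0\text{ is even}\}$, then in base $2$ the right quotients
$R_\varepsilon$ and $R_{\mathtt 0}$ meet $\{0,1,2\}$ in $\{0,1\}$ and $\{0\}$. By
\eqref{eq:duality} there are at least $3$ states, whereas the formula gives $2$.

If $X=\{2n\colon|\rep_4(n)|_1\text{ is even}\}$, then in base $4$ the right quotients
$R_\varepsilon$, $R_{\mathtt 0}$ and $R_{\mathtt 2}$ meet $\{0,1,2,3\}$ in $\{0\}$,
$\{0,1\}$ and $\{1,2\}$. There are at least $4$ states, whereas the formula gives $3$.
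\end{remark}

\section{Conclusion and perspectives}
\label{sec:conclusion}

The two terms of the formula have a simple meaning. The term $2k$ counts the roots
of the forest, and $\lceil z/p\rceil$ counts the right quotients met before the
factor $2^z$ has been removed from $m$.

Two problems are not covered here. The first is to find the correct formulas in
the two situations of Remark~\ref{rem:conjecture}. The second concerns multipliers
that cannot be written as $kq^z$ with $\gcd(k,q)=1$, which exist whenever $q$ is
not prime. Several words of the same length may then give distinct nonempty right
quotients on one level, so a node need not have an unmarked child. Alexeev's
general formula for $m\N$ suggests what kind of answer to expect.

\end{document}
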